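\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\begin{document}

\begin{center}
{\bfseries Universal spin effects in the diffraction minimum of elastic
proton-proton scattering at NICA energies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm
\centerline{\bf Abstract}
Spin asymmetries in the diffraction minimum of elastic $pp$ scattering are
studied with all five helicity amplitudes and no fitted parameters. If the real
part of the spin-non-flip amplitude in the minimum changes sign with energy, and
this amplitude dominates around the minimum, some double-spin asymmetry must
reach $1/3$. For weak spin-dependent amplitudes the peaks of the asymmetries obey
a universal sum rule, and the bound rises to $1/\sqrt5$. Both constants are
optimal. With the single hadronic spin-flip amplitude of the high energy
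generalized structure (HEGS) model, $A_N$ reaches $\pm1/\sqrt2$ and $A_{NN}$
reaches $1$, whatever the phase of that amplitude and however small it is. An
optimal bound at a single energy is also derived and used for estimates in the
NICA range.
\vskip 4mm
PACS: 13.85.Dz, 13.88.+e, 11.80.Cr
\vskip 6mm

\section*{Introduction}

Elastic scattering is the simplest process in which the spin structure of the
strong interaction at large distances can be studied. At high energies this
structure is usually hidden under the spin-non-flip amplitude. It is exposed in
the diffraction minimum, where the imaginary part of that amplitude vanishes. The
minimum is filled both by the real part, which is sensitive to the odderon
\cite{LRK}, and by the spin-dependent amplitudes. The unpolarized cross section
at one energy does not separate the two.

An enhancement of spin effects in the minimum is known from many model
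calculations \cite{BSW,KZ,AGS}. For NICA energies, Selyugin \cite{S20} calculated
the analyzing power $A_N$ in the HEGS model \cite{HEGS}. He also noted that the
model dip is sharpest at $\sqrt s\approx30$~GeV, where $\rho(s,0)$ changes sign.
Later versions of the model fit the $A_N$ data from $3.6$ to $23.4$~GeV together
with the cross sections \cite{S24}. In all these calculations the size of the
effect follows from a chosen form of the spin-flip amplitude.

Here we show that a change of sign of the real part in the dip forces large spin
effects without any such choice. We find their optimal lower bounds, and a sum
rule whose terms measure the separate spin-dependent amplitudes. Only
polarizations of the initial protons are involved, so the observables are those
of a collider with two polarized beams.

The closest earlier work belongs to nuclear physics. Plattner and Bacher
\cite{PB} proved by continuity in energy and angle that the analyzing power in
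$p$-$^4$He scattering attains $\pm1$, and similar points are known for deuterons
\cite{Konig}. We borrow their idea. The use of zeros in amplitude analysis goes
back to Barrelet \cite{Barrelet}, and positivity conditions for spin observables
are reviewed in \cite{Artru}. The sum rules of \cite{TT} concern angular
integrals of asymmetries, whereas ours concerns their extrema. To our knowledge,
the bounds (\ref{third}), (\ref{fifth}), (\ref{swing}) and the sum rule
(\ref{sum}), (\ref{limit}) are new.

\section{Zero of the spin-non-flip amplitude and spin effects in the dip region}

The cross section and the asymmetries are expressed through the helicity
amplitudes as in \cite{BKLST}:
\begin{align}
\frac{d\sigma}{dt}&=\frac{4\pi}{s^2}\Sigma,\qquad
2\Sigma=|\Phi_1|^2+|\Phi_2|^2+|\Phi_3|^2+|\Phi_4|^2+4|\Phi_5|^2,\nonumber\\
A_N\Sigma&=-\Imag[(\Phi_1+\Phi_2+\Phi_3-\Phi_4)\Phi_5^*],\nonumber\\
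A_{NN}\Sigma&=\Real(\Phi_1\Phi_2^*-\Phi_3\Phi_4^*)+2|\Phi_5|^2,\nonumber\\
A_{SS}\Sigma&=\Real(\Phi_1\Phi_2^*+\Phi_3\Phi_4^*),\label{obs}\\
2A_{LL}\Sigma&=|\Phi_1|^2+|\Phi_2|^2-|\Phi_3|^2-|\Phi_4|^2,\nonumber\\
A_{SL}\Sigma&=\Real[(\Phi_1+\Phi_2-\Phi_3+\Phi_4)\Phi_5^*].\nonumber
\end{align}
The amplitudes include their electromagnetic parts. Let us introduce
\begin{gather*}
O_N=\sigma_{1y},\qquad O_{NN}=\sigma_{1y}\sigma_{2y},\qquad
O_{SS}=\sigma_{1x}\sigma_{2x},\\
O_{LL}=-\sigma_{1z}\sigma_{2z},\qquad O_{SL}=\sigma_{1x}\sigma_{2z},
\end{gather*}
and the usual spin matrix $M=F+V$. Here $F=(\Phi_1+\Phi_3)/2$ is the
spin-non-flip amplitude, and
\begin{gather}
V=v_N(\sigma_{1y}+\sigma_{2y})+v_{NN}O_{NN}+v_{SS}O_{SS}+v_{LL}O_{LL},
\label{V}\\
v_N=-i\Phi_5,\quad v_{NN}=\frac{\Phi_2-\Phi_4}{2},\quad
v_{SS}=\frac{\Phi_2+\Phi_4}{2},\quad v_{LL}=\frac{\Phi_1-\Phi_3}{2}.\nonumber
\end{gather}
We write $\langle B\rangle=\frac14{\rm Tr}\,B$ and
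$\|B\|^2=\langle B^\dagger B\rangle$. Multiplying the Pauli matrices and
comparing with (\ref{obs}), one finds
\begin{align}
M^\dagger M=\Sigma\,[1&+A_N(\sigma_{1y}+\sigma_{2y})+A_{NN}O_{NN}+A_{SS}O_{SS}
\nonumber\\
&+A_{LL}O_{LL}+A_{SL}(\sigma_{1x}\sigma_{2z}+\sigma_{1z}\sigma_{2x})].\label{MM}
\end{align}
Thus $\Sigma=|F|^2+\|V\|^2$ and $A_k=\langle M^\dagger MO_k\rangle/\Sigma$. The
spin-dependent share of the cross section is
\begin{equation}
f=\|V\|^2/\Sigma,\qquad \|V\|^2=2|v_N|^2+|v_{NN}|^2+|v_{SS}|^2+|v_{LL}|^2 .
\end{equation}

We shall need the estimate
\begin{equation}
|A_k(M)-A_k(M')|\le 2\,\|M-M'\|/\|M'\| .\label{stab}
\end{equation}
To prove it, regard matrices as vectors. Then $A_k$ is the mean value of the
Hermitian operator $B\mapsto BO_k$, whose norm is one. The difference of the
projectors on $M$ and $M'$ has the nonzero eigenvalues $\pm\sin\theta$, where
$\theta$ is the angle between the two complex lines. So the left side is at most
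$2\sin\theta$. The distance from $M'$ to the line of $M$ is
$\|M'\|\sin\theta\le\|M-M'\|$, which gives (\ref{stab}).

\medskip
{\it The assumptions.} Take a rectangle $\Omega$ in the physical $(s,t)$ plane,
with boundary $C$. The amplitudes are continuous in $\Omega$, and
$d\sigma/dt>0$. We assume that
\begin{itemize}
\item[(a)] the phase of $F$ changes by $2\pi\nu$ around $C$, with $\nu\ne0$;
\item[(b)] $f<1/4$ on $C$, that is, $L\equiv\min_C|F|/\|V\|>\sqrt3$.
\end{itemize}
Condition (a) expresses the change of sign of the real part. Let $\Imag F$ have
opposite signs on the two sides $t={\rm const}$, as it does on the two sides of a
diffraction zero. Let $\Real F$, taken where $\Imag F=0$, be positive at one
boundary energy and negative at the other. Then $F$ passes from one half-plane to
the other on one side of the origin and returns on the other side. Hence
$\nu=\pm1$.

Condition (a) can be derived for amplitudes $F=is\,G(\lambda(s),t)$, where $G$ is
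analytic and is real for real arguments, and $\lambda(s)$ is complex. This class
contains the factorized eikonal and geometrical scaling \cite{GS},
\[
G=\int_0^\infty b\,db\,J_0(b\sqrt{-t})\,[1-e^{-\lambda\chi(b)}]
\qquad\text{and}\qquad G=\lambda\,G_0(\lambda t),
\]
with $\chi>0$ exponentially decreasing and $G_0(0)>0$. Let
$\lambda_0=\lambda(s_0)$ be real and positive. Near $s_0$,
\[
\rho(s,0)=-\Imag\lambda\,[\partial_\lambda\ln G(\lambda_0,0)+o(1)],
\]
and the derivative is positive in both examples. So $\Imag\lambda$ changes sign
at $s_0$ if $\rho(s,0)$ does. Suppose that the diffraction zero $t=\tau(\lambda)$
is simple and moves with $\lambda$, so that $\tau'(\lambda_0)\ne0$. Near the zero
$F$ equals $t-\tau(\lambda)$ times a nonvanishing factor, and
$\Imag\tau=\Imag\lambda\,[\tau'(\lambda_0)+o(1)]$. Choose a short interval of $t$
around $\tau(\lambda_0)$, and then a sufficiently short interval around $s_0$.
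The real part of $t-\tau$ has opposite signs on one pair of sides of this
rectangle, and its imaginary part on the other pair. This gives $\nu=\pm1$. In
this class $F$ vanishes exactly at the energy where $\rho(s,0)=0$, in agreement
with the coincidence noted in \cite{S20}. A correction to $F$ that is smaller
than $|F|$ on $C$ does not change $\nu$.

We use two standard facts. The winding number is unchanged by a deformation that
has no zeros on $C$. A continuous function with nonzero winding number on $C$
vanishes somewhere in $\Omega$. In particular, for a continuous function $u$,
\begin{equation}
|u|<|F|\ \text{on } C\quad\Longrightarrow\quad F=u\ \text{at some point of }\Omega .
\label{zero}
\end{equation}

\medskip
{\it Arbitrary spin-dependent amplitudes.} Our first result needs only (a) and
(b). {\it Each of the positivity conditions}
\begin{gather}
1-A_{NN}-A_{SS}+A_{LL}\ge0,\qquad 1-A_{NN}+A_{SS}-A_{LL}\ge0,\label{pos1}\\
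(1+A_{NN})^2-4A_N^2-4A_{SL}^2-(A_{SS}+A_{LL})^2\ge0\label{pos2}
\end{gather}
{\it becomes an equality somewhere in $\Omega$. Consequently}
\begin{equation}
\max_\Omega\,\max\{|A_{NN}|,|A_{SS}|,|A_{LL}|\}\ge\frac13 ,\label{third}
\end{equation}
{\it and the constant cannot be increased.} At these points one spin state of the
two protons is not scattered through the given angle at all.

For the proof, note that $M$ commutes with $O_{NN}$. On the subspace $O_{NN}=-1$
one has $\sigma_{2y}=-\sigma_{1y}$, $O_{LL}=-O_{SS}$ and
$\sigma_{1z}\sigma_{2x}=-O_{SL}$. There $M$ is diagonal together with $O_{SS}$,
with the eigenvalues
\[
d_\pm=F-v_{NN}\pm(v_{SS}-v_{LL}).
\]
By (\ref{MM}), the left sides of (\ref{pos1}) are $|d_-|^2/\Sigma$ and
$|d_+|^2/\Sigma$. The Cauchy inequality gives $|d_\pm-F|\le\sqrt3\|V\|<|F|$ on
$C$. By (\ref{zero}), each of $d_\pm$ has a zero.

On the subspace $O_{NN}=1$ the three operator relations hold with the opposite
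sign, and $O_N$, $O_{SS}$, $O_{SL}$ act as Pauli matrices. The determinant of $M$
on this subspace is
\[
d=(F+v_{NN})^2-\mu^2,\qquad \mu^2=4v_N^2+(v_{SS}+v_{LL})^2 .
\]
By (\ref{MM}), the left side of (\ref{pos2}) is $|d|^2/\Sigma^2$. Since
$|\mu|^2\le2(\|V\|^2-|v_{NN}|^2)$, we have $|v_{NN}|+|\mu|\le\sqrt3\|V\|$. So $d$
has no zeros on $C$ while $V$ is scaled down to zero. Its winding number is that
of $F^2$, namely $2\nu$, and $d$ vanishes in $\Omega$. Equality in (\ref{pos1})
implies (\ref{third}).

To see that $1/3$ is optimal, put $v_N=0$. The operators $O_{NN}$, $O_{SS}$,
$O_{LL}$ commute, and the four eigenvalues $m_j$ of $M$ in their common basis can
be chosen freely. Let $\zeta$ be a complex coordinate centred in $\Omega$, and
take
\[
m_j=(\zeta-\zeta_j)/\max\{|\zeta-\zeta_j|,\delta\},
\]
where the discs $|\zeta-\zeta_j|\le\delta$ are disjoint and close to the centre.
On $C$ all $m_j$ are close to $\zeta/|\zeta|$, so (a) and (b) hold. At each point
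at most one $|m_j|$ differs from $1$. The three asymmetries in (\ref{third}) then
have modulus $(1-|m_j|^2)/(3+|m_j|^2)\le1/3$, and $A_N=A_{SL}=0$. Here and below,
optimality refers to the stated assumptions; the examples are not models of the
proton.

\medskip
{\it The sum rule.} Let us denote the heights of the positive and negative peaks
by
\[
P_k=\max\{0,\max_\Omega A_k\},\qquad Q_k=\max\{0,-\min_\Omega A_k\}.
\]
Sums run over $k=N,NN,SS,LL$, with the weights $n_N=2$ and $n_k=1$ otherwise.
First suppose that the spin-dependent amplitudes have fixed ratios:
\begin{equation}
V=g(s,t)\,V_0,\qquad\|V_0\|=1 .\label{ratio}
\end{equation}
The continuous complex function $g$ is arbitrary. Put
$u_k=\langle V_0O_k\rangle$. Then $n_k|u_k|^2$ is the share of the $k$th
amplitude in $\|V\|^2$, and $\sum n_k|u_k|^2=1$.

{\it Under conditions {\rm(a), (b)} and {\rm(\ref{ratio})},}
\begin{equation}
1-\frac5{L^2}\ \le\ \sum_k n_kP_kQ_k\ \le\ 1\ \le\
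\sum_k n_k\Big(\frac{P_k+Q_k}{2}\Big)^2 .\label{sum}
\end{equation}
{\it Moreover, $P_kQ_k=|u_k|^2$ exactly whenever $|u_k|>1/L$, and}
\begin{equation}
\max_\Omega\,\max\{|A_N|,|A_{NN}|,|A_{SS}|,|A_{LL}|\}\ge\frac1{\sqrt5},
\label{fifth}
\end{equation}
{\it with the optimal constant.}

Indeed, all asymmetries vanish where $g=0$. Elsewhere they depend only on
$z=F/g$:
\begin{equation}
A_k=\frac{2\Real(z^*u_k)+w_k}{1+|z|^2},\qquad
w_k=\langle V_0^\dagger V_0O_k\rangle .\label{Az}
\end{equation}
Apply (\ref{zero}) to $u=z_0g$ with a constant $|z_0|<L$. At the resulting point
$g\ne0$, because $d\sigma/dt>0$. Hence $z$ takes {\it every} value in the disc
$|z|<L$.

Equation (\ref{Az}) implies
\[
|A_kz-u_k|^2=|u_k|^2+w_kA_k-A_k^2=(p_k-A_k)(A_k+q_k),
\]
where $p_k,q_k\ge0$ are defined by $p_k-q_k=w_k$ and $p_kq_k=|u_k|^2$. Therefore
$-q_k\le A_k\le p_k$, and $P_kQ_k\le|u_k|^2$. For $u_k\ne0$ the function
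(\ref{Az}) attains its limits at $z=u_k/p_k$ and $z=-u_k/q_k$. Since an asymmetry
cannot exceed $1$, we have $p_k,q_k\le1$. The moduli of these two points are
$q_k/|u_k|$ and $p_k/|u_k|$, so both lie in the disc if $|u_k|>1/L$. In that case
$P_kQ_k=|u_k|^2$, and in every case $P_kQ_k\ge|u_k|^2-1/L^2$.

At the points $z=\pm u_k/|u_k|$ one has $A_k=w_k/2\pm|u_k|$, so
$P_k+Q_k\ge2|u_k|$. Summation gives (\ref{sum}). Since $\sum n_k=5$, some $|u_k|$
is at least $1/\sqrt5$, and (\ref{fifth}) follows. Finally, the matrix
\[
V_0=(\sigma_{1y}+\sigma_{2y}+iO_{NN}+O_{SS}-O_{LL})/\sqrt5
\]
is normal and has the eigenvalues $(\pm2\pm i)/\sqrt5$. It is therefore unitary,
and all $w_k$ vanish. All eight peaks equal $1/\sqrt5$, and $A_{SL}=0$. This
proves optimality.

The result is stable when the ratios vary. Let $V=g(V_0+\delta V)$, with
$|g|=\|V\|$ and $\|\delta V\|\le\epsilon$. By (\ref{stab}), each asymmetry
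differs from (\ref{Az}) by at most $2\epsilon/\sqrt{1+|z|^2}$. Each peak changes
by at most $2\epsilon$, and (\ref{fifth}) holds with
$1/\sqrt5-\sqrt2\,\epsilon$.

For weak spin dependence, assumption (\ref{ratio}) can be dropped. {\it Let $F$
satisfy {\rm(a)} and have only one zero in $\Omega$. Let $V$ be any continuous
matrix {\rm(\ref{V})} that does not vanish there. Then, for $M=F+\kappa V$,}
\begin{equation}
\lim_{\kappa\to+0}\big(2P_NQ_N+P_{NN}Q_{NN}+P_{SS}Q_{SS}+P_{LL}Q_{LL}\big)=1 .
\label{limit}
\end{equation}
{\it Each term tends to the share of the corresponding amplitude at the zero, and
{\rm(\ref{fifth})} holds in the limit.}

To prove this, let $V_0$ be the value of $V/\|V\|$ at the zero. Surround the zero
by a rectangle in which $V/\|V\|$ differs from $V_0$ by at most $\epsilon$. On
its boundary $F$ has the same winding number, and $L\to\infty$ as $\kappa\to0$.
So for small $\kappa$ the peaks inside it are within $2\epsilon$ of $p_k$ and
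$q_k$. Outside it $|F|$ is bounded away from zero, and (\ref{stab}) gives
$|A_k|\le2\kappa\|V\|/|F|\to0$ uniformly. As $\epsilon$ is arbitrary,
$P_k\to p_k$ and $Q_k\to q_k$, which proves the statement. Reducing the
spin-dependent amplitudes thus makes the peaks narrower, while their heights
remain finite.

\medskip
{\it The HEGS spin structure.} In \cite{S20} one has $\Phi_1=\Phi_3$, and the
only double-flip terms are electromagnetic, with $\Phi_4=-\Phi_2$. If these terms
are omitted, (\ref{ratio}) holds for any $\Phi_5(s,t)$, with
$V_0=(\sigma_{1y}+\sigma_{2y})/\sqrt2$ and $g=-i\sqrt2\,\Phi_5$. Then
\[
A_N=\frac{\sqrt2\,\Real z}{1+|z|^2},\qquad A_{NN}=\frac1{1+|z|^2}=f .
\]
The values $z=\pm1$ and $z=0$ are attained. So (a) and (b) give
\begin{equation}
\max_\Omega A_N=\frac1{\sqrt2},\qquad \min_\Omega A_N=-\frac1{\sqrt2},\qquad
\max_\Omega A_{NN}=1 .\label{hegs}
\end{equation}
The parameters of the spin-flip amplitude affect only the positions and shapes of
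these peaks.

Now keep $\Phi_2=-\Phi_4$. For spins along the normal, $M$ is diagonal. Its
elements are $F+v_{NN}\pm2v_N$ for parallel spins and $F-v_{NN}$ for antiparallel
spins. Each differs from $F$ by at most $\sqrt3\|V\|$ and has a zero by
(\ref{zero}). Hence each of the cross sections $d\sigma_{\uparrow\uparrow}/dt$,
$d\sigma_{\downarrow\downarrow}/dt$ and $d\sigma_{\uparrow\downarrow}/dt$
vanishes somewhere, and $\max A_{NN}=1$ remains exact. If $\Phi_5\ne0$, we may
take $g=\|V\|v_N/|v_N|$. Then $\|\delta V\|=2\sin(\beta/2)\le\tan\beta$, where
$\tan\beta=|\Phi_2|/(\sqrt2|\Phi_5|)$. Both peaks of $A_N$ are therefore at least
$1/\sqrt2-\max_\Omega|\Phi_2/\Phi_5|$.

\medskip
{\it A single energy.} The deepest minimum lies slightly above the NICA range, so
we also need a statement at fixed $s$. Conditions (a) and (b) are not used here.
We assume (\ref{ratio}), and that $z(t)$ moves along a straight line, as it does
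to first order in the distance from the dip. If the true matrix $M$ differs from
this form by a relative amount $\epsilon$, each asymmetry changes by at most
$2\epsilon$, by (\ref{stab}).

Write the line as $z=e^{i\varphi}(r+ix\sqrt{1+r^2})$, with $r\ge0$ and real $x$.
Up to a common factor,
\[
M=\gamma+ix+X,\qquad X=\sqrt{f_0}\,e^{-i\varphi}V_0,\qquad
f_0=\frac1{1+r^2},\qquad\gamma=\sqrt{1-f_0}.
\]
The spin-dependent share is $f=f_0/(1+x^2)$. We call $x=0$ the centre of the dip,
and require the linear form for $|x|\le1$. Let $X=K+iH$, with $K$ and $H$
Hermitian and traceless. Then
\begin{equation}
A_k(x)=\frac{\langle YO_k\rangle+2x\langle HO_k\rangle}{1+x^2},\qquad
Y=2\gamma K+X^\dagger X-f_0 .\label{line}
\end{equation}
The difference $\Delta_k$ between the upper and lower limits of this curve is
fixed by three points:
\[
\Delta_k^2=A_k(0)^2+[A_k(1)-A_k(-1)]^2 .
\]
{\it For any $V_0$ and $\varphi$,}
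\begin{align}
S&\equiv\big(2\Delta_N^2+\Delta_{NN}^2+\Delta_{SS}^2+\Delta_{LL}^2
+2\Delta_{SL}^2\big)^{1/2}\nonumber\\
&\ge2\sqrt{f_0(1-f_0)}-\frac{2f_0}{\sqrt3},\label{swing}
\end{align}
{\it and the bound is attained for every $f_0\le3/4$.} A spin-flip amplitude can
be invisible in $A_N$ at one point because of its phase \cite{S20}. Inequality
(\ref{swing}) shows that for $f_0<3/4$ no choice of phases hides the
spin-dependent amplitudes across the whole dip.

For the proof, take a traceless Hermitian $4\times4$ matrix $B$. Its eigenvalues
can be written as $a+b+c$, $a-b-c$, $b-a-c$, $c-a-b$. Then
$\|B\|^2=a^2+b^2+c^2$, and
\[
\big\|B^2-\|B\|^2\big\|^2=4(a^2b^2+b^2c^2+c^2a^2)\le\tfrac43\|B\|^4 .
\]
Since $K$ is traceless, $|\langle KB^2\rangle|\le(2/\sqrt3)\|K\|\,\|B\|^2$.
From (\ref{MM}) and (\ref{line}), $S^2=\|Y\|^2+4\|H\|^2$. We also have
$\|K\|^2+\|H\|^2=f_0$ and
$\langle KX^\dagger X\rangle=\langle K(K^2+H^2)\rangle$. The Cauchy inequality
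now gives
\begin{align*}
S\sqrt{f_0}&\ge\langle KY\rangle+2\|H\|^2\\
&=2\gamma\|K\|^2+2\|H\|^2+\langle K(K^2+H^2)\rangle
\ \ge\ 2\gamma f_0-\frac2{\sqrt3}f_0^{3/2},
\end{align*}
which is (\ref{swing}). Equality holds for
$X=\sqrt{f_0/3}\;\vec\sigma_1\cdot\vec\sigma_2$, because
$(\vec\sigma_1\cdot\vec\sigma_2)^2=3-2\,\vec\sigma_1\cdot\vec\sigma_2$.

With the single-flip amplitude alone, (\ref{line}) becomes
\[
A_N=\sqrt{2f_0}\;\frac{\gamma\cos\varphi-x\sin\varphi}{1+x^2},\qquad
A_{NN}=\frac{f_0}{1+x^2}.
\]
The largest $|A_N|$ is reached at $|x|\le1$. It equals
$\sqrt{f_0/2}\,(\gamma y+\sqrt{1-f_0y^2})$, where $y=|\cos\varphi|$. This
function of $y$ is concave, and for $f_0\le1/2$ it is increasing. Its values at
$y=0$ and $y=1$ give
\begin{align}
\max|A_N|&\ge\sqrt{f_0/2}&&(f_0\le3/4),\nonumber\\
\max|A_N|&\le\sqrt{2f_0(1-f_0)}&&(f_0\le1/2).\label{range}
\end{align}
The two peak heights $P$ and $Q$ of this curve satisfy
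\[
(P-Q)^2=2f_0(1-f_0)\cos^2\varphi,\qquad PQ=\tfrac12f_0\sin^2\varphi .
\]
Eliminating the phase, we obtain
\begin{equation}
A_{NN}(x=0)=f_0=\tfrac12\Big[1+2PQ\pm\sqrt{(1-2P^2)(1-2Q^2)}\Big].\label{inv}
\end{equation}
The shape of $A_N$ thus predicts $A_{NN}$, up to one choice of sign. It also
divides the dip into its spin-flip part $f_0$ and its non-flip part $1-f_0$.

\medskip
{\it Estimates for NICA.} The following numbers are estimates, since they need
further physical assumptions. Under (a), the cross section at the zero of $F$ is
entirely spin-dependent. Suppose that the spin-dependent cross section in the dip
is a fixed fraction of the cross section in the second maximum. This fraction is
then $1/R_{\max}$, where $R(s)$ is the ratio of the second maximum to the
minimum, and $f_0\approx R(s)/R_{\max}$. The HEGS values of $R$ are listed in
Table~3 of \cite{S17}. With the single-flip amplitude alone, (\ref{hegs}) and
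(\ref{range}) give
\begin{center}
\begin{tabular}{cccc}
\hline
$\sqrt s$, GeV & $R$ \cite{S17} & $A_{NN}=f_0$ & $\max|A_N|$\\
\hline
20 & 2.85 & 0.39 & $0.44$--$0.69$\\
25 & 5.22 & 0.71 & $0.60$--$0.71$\\
30 & 7.32 & 1 & depends on $\varphi$\\
\hline
\end{tabular}
\end{center}
For a general $V_0$, (\ref{swing}) gives $S\gtrsim0.5$ at $20$~GeV. The same
table of \cite{S17} gives $f_0\approx0.17$ at $15$~GeV and $0.22$ at $60$~GeV,
consistent with (b) at these boundary energies.

At $19.4$~GeV the polarization is known to change sign in the dip region
\cite{Fid}, as (\ref{line}) generally requires. We have not fitted those data,
which would require averaging over their bins in $t$. They can test the
single-flip estimate directly. For example, a true peak below $0.25$ would imply
$f_0\le1/8$ in the range $f_0\le3/4$. The single-flip amplitude alone would then
be too small to fill the deepest minimum under the above scaling.

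\section{Conclusions}

A change of sign of the real part in the diffraction minimum forces large spin
effects, however weak the spin-dependent interaction is. Under conditions (a) and
(b), some double-spin asymmetry reaches $1/3$. For spin-dependent amplitudes with
fixed ratios, and in the weak limit for arbitrary ones, some asymmetry reaches
$1/\sqrt5$. The products of the positive and negative peaks then measure the
shares of the separate amplitudes. For the single-flip structure used in
\cite{S20}, the extreme values are $A_N=\pm1/\sqrt2$ and $A_{NN}=1$, with no
dependence on fitted parameters.

Condition (a) is a physical assumption. We have derived it from the change of
sign of $\rho(s,0)$ for amplitudes with one complex parameter. We have not
verified it for the fitted HEGS amplitude, and unpolarized data do not establish
it. In the spinless fit of \cite{PF}, for example, the zeros of the real and
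imaginary parts approach each other near $30$~GeV and then separate without
crossing. A spinless fit cannot do otherwise, since a crossing would make its
cross section vanish.

Polarized beams can decide between the two pictures. If (b) holds and the three
double-spin asymmetries in (\ref{third}) stay below $1/3$ throughout the dip
region, condition (a) is excluded, whatever the spin-dependent amplitudes are.
This would constrain the sign of the real part in the dip, on which the
extraction of the odderon depends. The full test needs a scan through $30$~GeV
that resolves the bottom of the dip. Relations (\ref{swing}) and (\ref{inv}) can
already be used at $20$--$25$~GeV at NICA.

\end{document}
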